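\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\hA}{{\bf A}}
\newcommand{\hB}{{\bf B}}
\newcommand{\hJ}{{\bf J}}
\newcommand{\hK}{{\bf K}}
\newcommand{\hL}{{\bf L}}
\newcommand{\hM}{{\bf M}}
\newcommand{\hN}{{\bf N}}
\newcommand{\hP}{{\bf P}}
\newcommand{\hQ}{{\bf Q}}
\newcommand{\hR}{{\bf R}}
\newcommand{\hS}{{\bf S}}
\newcommand{\hT}{{\bf T}}
\newcommand{\hU}{{\bf U}}
\newcommand{\hX}{{\bf X}}
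\newcommand{\htt}{{\bf t}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\eh}{\tfrac12}
\newcommand{\vep}{\varepsilon}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\bul}{\par\noindent$\bullet$ }

\begin{document}
\title{Spectral Gap and Exceptional Eigenvalues\\ of the Adelic Markov Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knauf proved that a Markov operator of $\SL(2,\bZ)$ on the integral adelic
plane has a spectral gap, of unspecified size. He suggested that its new
eigenvalues of level $n$ might approach the circle of radius $1/\sqrt2$ as
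$n\to\infty$. We show that they do not: Weil representations produce real
eigenvalues converging to a number $t_*>0.78$. On the other hand, all spectral
values except $1$ have modulus below $0.945$, and only finitely many have
modulus above $0.907$. We also determine the odd spectrum at the real place.
\end{abstract}
\tableofcontents

\section{Introduction and Setting}

This article is about the operator
\begin{equation}\label{T}
\hT=\eh(\hL+\hR),
\end{equation}
where $\hL$ and $\hR$ are the images of $L=\bsm1&1\\0&1\esm$ and
$R=\bsm1&0\\1&1\esm$ in a unitary representation of $\Gamma:=\SL(2,\bZ)$.
The present section explains the problem and the results. All proofs are in
Section~\ref{sec:spec}, which ends with the main theorem.

\subsubsection*{The Adelic Markov Chain}

On $\ell^2((\bZ/n\bZ)^2)$ the operator \eqref{T} is denoted by $\htt(n)$. It
describes the random walk that adds one of the two coordinates to the other,
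and thus the distribution modulo $n$ of the denominators in the Stern--Brocot
tree. Knauf met it in his work on the number-theoretical spin chain and the
Riemann zeroes \cite{Kn1}. In \cite{Kn2} he treated all moduli and the real place
together, by means of the operators
\[
\hT_\bP\ \text{ on }\ \cH_\bP:=L^2(\widehat\bZ^2)\qquad\text{and}\qquad
\hT_{\bP_\infty}\ \text{ on }\ \cH_{\bP_\infty}:=L^2(\bZ^2\times\widehat\bZ^2).
\]
Superscripts $\pm$ denote restriction to even and odd functions. Let $\Lambda$ be
the set of primitive vectors in $\bZ^2$, and let
\[
C:=\{z\in\bC\mid |z|=1/\sqrt2\},\qquad D:=\{z\in\bC\mid |z|\le1/\sqrt2\}.
\]
The main result of \cite{Kn2}, Theorem 2.20, says that
\begin{align*}
\spec(\hT^\pm_{\bP_\infty})&=\spec(\hT^\pm_\bP)\cup
\spec(\hT^\pm_{\Lambda\times\widehat\bZ^2}),\\
\spec(\hT^+_{\Lambda\times\widehat\bZ^2})&=C\cup\{-\eh,\eh\},
\end{align*}
and that $\hT^+_{\bP_\infty}$ has a spectral gap. The gap is obtained from the
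expansion theorem of Bourgain and Varj\'u \cite{BV}, and no value is given for it.

\subsubsection*{Is the Gap Asymptotically Optimal?}

The radius $1/\sqrt2$ corresponds to square root cancellation among the $2^k$
paths of length $k$. It is not a bound for all non-trivial eigenvalues: by
computation, Knauf found the eigenvalue $0.819427\ldots$ of $\htt^+(34)$. But he
suggested in \cite[Remark 2.18]{Kn2} that such exceptions might fade out.
Call an eigenvalue of $\htt^+(n)$ \emph{new} if it is not an eigenvalue of
$\htt^+(m)$ for a proper divisor $m$ of $n$. The suggestion is that the moduli of
the new eigenvalues other than $\pm\eh$ tend to $1/\sqrt2$. With
\[
r(n):=\text{largest modulus of a new eigenvalue of }\htt^+(n)
\]
(zero if there is none), this would give $\limsup_n r(n)=1/\sqrt2=0.707\ldots$.

We disprove the suggestion, and we make the gap explicit.
Theorem~\ref{thm:main} contains the estimates
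\begin{equation}\label{summary}
0.78<\limsup_{n\to\infty}r(n)<0.907\qquad\text{and}\qquad\sup_{n\ge2}r(n)<0.945 .
\end{equation}
The lower bound comes from eigenvalues of $\htt^+(p)$, for the primes
$p\equiv1\pmod{12}$, whose moduli converge to an explicitly defined number $t_*$.
The theorem also shows that $\spec(\hT^-_{\Lambda\times\widehat\bZ^2})=D$, and that
the real place adds nothing to the spectrum of $\hT_\bP^\pm$. We do not determine
the exact values of the two quantities in \eqref{summary}.

\begin{remark}[Origin of the exceptional eigenvalues]
The following heuristic is not used in the proofs. On functions varying at scale
$\sqrt p$, the Weil representation of $\SL(2,\bF_p)$ imitates the oscillator
representation on $L^2(\bR)$. The matrix coefficients of the latter decay only like
$\|\gamma\|^{-1/2}$. A typical product of $k$ factors $L,R$ has norm about
$e^{0.396k}$ (see \cite{BDS}). This suggests a decay like $0.82^k$, which is slower
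than $2^{-k/2}$. The true rate $t_*$ is affected by phases, which come from the
multiplier of Dedekind's eta function.\hfill$\Diamond$
\end{remark}

\subsubsection*{Methods and Related Work}

The link between finite and real Weil representations by theta series is classical
\cite{We}. To find spectrum in the real one, we continue it analytically into Howe's
oscillator semigroup \cite{Ho}. There $2\hT$ becomes a twisted transfer operator of
the Farey map. Self-adjoint realizations of the untwisted operator are due to
Prellberg \cite{Pr} and to Bonanno, Graffi and Isola \cite{BGI}.

As a by-product we obtain three-regular Cayley graphs of $\PSL(2,\bF_p)$, with fixed
generators, that converge locally to the tree but are not almost Ramanujan
(Corollary~\ref{cor:cayley}). This contrasts with the numerical evidence of Rivin and
Sardari \cite{RS} for Cayley graphs of $\SL(2,\bF_p)$ with fixed generators. It does
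not affect their conjecture for random generators.

The upper bounds rest on the theorem of Kim and Sarnak \cite{KS}. That a spectral
gap passes from modular surfaces to graphs is well known (see \cite{Br} and
\cite[Chapter 4]{Lu}), and Selberg's theorem was used in this way for prime moduli in
\cite{Kn1}. Our point here is an efficient test function. The bound for large $n$
combines lattice point counting with the large dimension of the representations, in
the spirit of Sarnak and Xue \cite{SX}. See \cite{CM} for explicit gaps of that kind
for Schottky groups.

\subsubsection*{Notation}

\begin{itemize}
\item {\bf The group.} With $J=\bsm0&1\\-1&0\esm$ and $U=\bsm-1&-1\\1&0\esm$ we have
$J^2=-1$, $U^3=1$ and
\begin{equation}\label{rel}
R=JU,\quad L=-JU^2,\quad JLJ^{-1}=R^{-1},\quad JRJ^{-1}=L^{-1},\quad LR^{-1}=RJ .
\end{equation}
The images of $J$ and $U$ generate $\PSL(2,\bZ)$ as the free product $C_2*C_3$.
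We write $\sgn$ for the character of $\Gamma$ with $\sgn(L)=\sgn(R)=-1$. It factors
through $\SL(2,\bZ/2\bZ)$, and $\sgn(J)=-1$, $\sgn(U)=1$.
\item {\bf Representations.} All representations are unitary, and bold letters denote
operators. On function spaces $\gamma$ acts by $f\mapsto f\circ\gamma^{-1}$. The
eigenspaces of $-1\in\Gamma$ give a splitting $\cH=\cH^+\oplus\cH^-$, and a
representation is \emph{even} if $\cH=\cH^+$. A \emph{congruence representation} is a
finite-dimensional one that factors through some $\SL(2,\bZ/n\bZ)$. The least such
$n$ is its \emph{level}.
\item {\bf Functions.} We set $e(x):=\exp(2\pi ix)$ and $\mu(t):=2t+1/t$.
Square roots are principal.
\item {\bf Modular surfaces.} Let $\Gamma(n)$ be the principal congruence subgroup,
acting on the upper half-plane $\bH$. We call $\theta\in(0,\eh)$ \emph{admissible} if
\begin{equation}\label{KS}
\int_{\Gamma(n)\backslash\bH}|\nabla F|^2\,dx\,dy\ \ge\
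\big(\tfrac14-\theta^2\big)\int_{\Gamma(n)\backslash\bH}|F|^2\,\frac{dx\,dy}{y^2}
\end{equation}
for all $n\in\bN$ and all $F\in H^1(\Gamma(n)\backslash\bH)$ of mean zero. By
\cite{KS}, $\theta=7/64$ is admissible, and then $\frac14-\theta^2>0.238$.
Selberg's eigenvalue conjecture says that every $\theta\in(0,\eh)$ is admissible.
\end{itemize}

\section{Analysis of the Spectra}\label{sec:spec}

Section~\ref{s:alg} collects facts valid in all representations, and
Section~\ref{s:real} treats the real place. In Section~\ref{s:osc} we construct the
number $t_*$. Section~\ref{s:fin} transfers it to the finite groups and proves the
upper bounds. These results are assembled in Section~\ref{s:adelic}.

\subsection{Algebraic Preliminaries}\label{s:alg}

Let $\hP:=\frac13(1+\hU+\hU^2)$, an orthogonal projection. The first two parts of the
following lemma are contained in \cite[Proposition 2.2]{Kn2}.

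\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item $\hT^-=\eh\hJ(\hU-\hU^2)$ has norm at most $\sqrt3/2$.
\item $\hT^+=\eh\hJ(3\hP-1)$ is invertible. On $\cH^+$ the operator
\[
\hM:=2\hT^++(\hT^+)^{-1}=3(\hJ\hP+\hP\hJ-\hJ)
\]
is self-adjoint, with $\|\hM\|\le3$. Hence $\spec(\hM)=\mu(\spec(\hT^+))$ and
\[
\spec(\hT^+)\subseteq C\cup[-1,-\eh]\cup[\eh,1].
\]
\item Let $t$ be a real eigenvalue of $\hT^+$ with $\eh<|t|<1$. Then there is a unit
vector $f\in\cH^+$ with
\begin{equation}\label{f}
\hP f=f,\qquad 3\hP\hJ f=\mu(t)f,
\end{equation}
and $1/(2t)$ is an eigenvalue of $\hT^+$, too.
\item For an orthogonal sum of finite-dimensional even representations, $\spec(\hT)$
is the closure of the set of eigenvalues on the summands.
\end{enumerate}
\end{lemma}

\begin{proof}
\bul The formulas for $\hT^\pm$ follow from \eqref{rel}, and
$\|\hU-\hU^2\|\le\sqrt3$ since $\hU^3=1$. On $\cH^+$ the operator $\hJ$ is a
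self-adjoint involution, and $(\hT^+)^{-1}=(3\hP-2)\hJ$. This gives the formula for
$\hM$, which can be written $\frac32\big(\hJ(2\hP-1)+(2\hP-1)\hJ\big)$. So
$\|\hM\|\le3$, and the spectral mapping theorem finishes part 2.

\bul The equation $\hT^+v=tv$ means $(3\hP-1)v=2t\hJ v$. Since $|t|\ne\eh$, we have
$\hP v\neq0$. Applying $\hP$ and $\hP\hJ$ gives
\[
\hP v=t\,\hP\hJ v,\qquad 3\hP\hJ\hP v-\hP\hJ v=2t\,\hP v .
\]
So $f:=\hP v/\|\hP v\|$ satisfies \eqref{f}. As $|\mu(t)|<3$, the vectors $f$ and
$\hJ f$ are independent. Moreover $\hT f=\hJ f$ and $\hT\hJ f=\eh(\mu(t)\hJ f-f)$.
On their span $\hT$ thus has the eigenvalues $t$ and $1/(2t)$.

\bul The two projections $\hP$ and $\eh(1+\hJ)$ split each summand orthogonally into
jointly invariant subspaces of dimension at most two. If $z$ has distance at least
$\delta$ from all eigenvalues, then on each such block
$\|(z-\hT)^{-1}\|\le\max\big(\delta^{-1},(1+|z|)\delta^{-2}\big)$. This proves part 4.
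\end{proof}

If $\hT v=\pm v$, then $\hL v=\hR v=\pm v$ by strict convexity of the norm. So among
irreducible representations the eigenvalue $1$ occurs only in the trivial one, and
$-1$ only in $\sgn$.

\subsection{The Regular Representation and the Real Place}\label{s:real}

Let $\hT_\SL$ be the operator of the left regular representation on $\ell^2(\Gamma)$.
By \cite[Proposition 2.7]{Kn2},
\begin{equation}\label{SLplus}
\spec(\hT^+_\SL)=C\cup\{-\eh,\eh\}.
\end{equation}
The odd part fills a disk. This is what the theory of $R$-diagonal operators
\cite{HL} leads one to expect, and we give a direct proof.

\begin{prop}\label{prop:disk}
$\spec(\hT^-_\SL)=D$.
\end{prop}

\begin{proof}
\bul Since $\Gamma$ is virtually free, it satisfies Haagerup's inequality
\cite{Ha,Jo}: an element of $\bC[\Gamma]$ supported on words of length at most $k$ has
operator norm bounded by a fixed polynomial in $k$ times its $\ell^2$ norm. The $2^k$
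products of $k$ factors $L,R$ are distinct, so $\hT_\SL^k$ has $\ell^2$ norm
$2^{-k/2}$. Hence $\spec(\hT_\SL)\subseteq D$.

\bul Now let $q:=2|z|^2<1$. For an odd function $v$ on $\Gamma$, the equation
$\hT v=zv$ reads
\begin{equation}\label{odd}
v(U^{-1}\gamma)-v(U\gamma)=2z\,v(J\gamma)\qquad(\gamma\in\Gamma).
\end{equation}
Put $\gamma_\pm:=JU^{\pm1}\gamma$, $S_0:=\{1,J\}$ and
$S_{k+1}:=\{\gamma_+,\gamma_-\mid\gamma\in S_k\}$. By the normal form in $C_2*C_3$, the
triples $\{\gamma,U\gamma,U^{-1}\gamma\}$ with $\gamma\in\bigcup_kS_k$ form a partition
of $\Gamma/\{\pm1\}$. Starting from $(a,b)(1):=(1,0)$ and $(a,b)(J):=(0,-1)$, define
\[
a(\gamma_\pm):=\pm\bar z\,a(\gamma)-\eh b(\gamma),\qquad
b(\gamma_\pm):=-(1-q)\,a(\gamma)\pm z\,b(\gamma).
\]
Let $v$ be the odd function with $v(\gamma)=a(\gamma)$ and
$v(U^{\pm1}\gamma)=-b(\gamma_\pm)$ for $\gamma\in\bigcup_kS_k$. Then
$v(J\gamma)=b(\gamma)$ for these $\gamma$. Equation \eqref{odd} holds at $\gamma$,
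$U\gamma$ and $U^{-1}\gamma$: both sides equal $2zb$, $qa-zb$ and $-qa-zb$,
respectively, with $a,b$ evaluated at $\gamma$.

\bul The parallelogram law gives
\[
\sum_\pm\Big(2(1-q)|a(\gamma_\pm)|^2+|b(\gamma_\pm)|^2\Big)
=2(1-q)|a(\gamma)|^2+|b(\gamma)|^2 .
\]
So $\sum_{S_k}(|a|^2+|b|^2)$ lies between two positive constants, for all $k$. Let
$v_N$ be the odd function that equals $v$ on the triples with $k\le N$ and vanishes on
the others. Then $\|v_N\|\to\infty$. But $v_N$ violates \eqref{odd} only on triples
with $k\in\{N,N+1\}$, so $\|(\hT-z)v_N\|$ stays bounded. Thus
$z\in\spec(\hT^-_\SL)$.
\end{proof}

\begin{prop}\label{prop:real}
$\spec(\hT^\pm_{\Lambda\times\widehat\bZ^2})=\spec(\hT^\pm_\SL)\subseteq\spec(\hT^\pm_\bP)$.
\end{prop}

\begin{proof}
\bul We use the standard facts on weak containment in \cite[Appendices E--G]{BHV}.
If $\pi$ is weakly contained in $\pi'$, then $\pi'(\gamma)\mapsto\pi(\gamma)$ extends
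to a homomorphism of the generated $C^*$-algebras. It respects the central projections
onto the even and odd parts. Therefore
$\spec(\hT^\pm_\pi)\subseteq\spec(\hT^\pm_{\pi'})$.

\bul The group acts transitively on $\Lambda$, with amenable stabilizer $L^\bZ$. So
$\ell^2(\Lambda)$ is weakly contained in the regular representation. By Fell's
absorption principle the same holds for $\ell^2(\Lambda)\otimes\cH_\bP$.

\bul An element $\gamma\ne1$ fixes at most two points of $\Lambda$. Given finitely many
such elements, there is thus an $x\in\Lambda$ moved by all of them, and they also move
$x$ modulo $n$ for large $n$. So the indicator function of $1\in\Gamma$ is a pointwise
limit of diagonal matrix coefficients, both of $\ell^2(\Lambda)$ and of $\cH_\bP$.
Hence the regular representation is weakly contained in $\cH_\bP$ and in
$\ell^2(\Lambda)\subseteq\ell^2(\Lambda)\otimes\cH_\bP$.
\end{proof}

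\subsection{The Oscillator Representation}\label{s:osc}

Let $\cE$ be the space of even functions in $L^2(\bR)$. On $\cE$ the Fourier transform
$\cF\Phi(v)=\int\Phi(u)e(-uv)\,du$ is a self-adjoint involution. Let $\hN$ be
multiplication by $e(u^2/2)$, and $\zeta:=e(-1/24)$. We use two families of Gaussians,
\[
g_z(u):=\exp(\pi izu^2)\quad(\Im z>0),\qquad h_z(u):=\exp(-\pi zu^2)\quad(\Re z>0).
\]
They satisfy $\cF g_z=(-iz)^{-1/2}g_{-1/z}$ and $\cF h_z=z^{-1/2}h_{1/z}$. If $z$ runs
through a set with an accumulation point in the respective half-plane, then each
family spans a dense subspace of $\cE$. This follows from analyticity in $z$ and
uniqueness for the Laplace transform.

We have $\cF\hN g_z=(-i(z+1))^{-1/2}g_{-1/(z+1)}$. Iterating this gives
$(\cF\hN)^3g_z=\alpha(z)g_z$, with a continuous function $\alpha$ satisfying
$\alpha^2=i$. Evaluation at the fixed point $z=e(1/3)$ shows $\alpha=e(1/8)$. So
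$(\zeta\cF\hN)^3=1$, and
\[
\hJ_\osc:=\cF,\qquad\hL_\osc:=\zeta\hN,\qquad\hR_\osc:=\bar\zeta\,\cF\hN^{-1}\cF
\]
define an even representation of $\Gamma$ on $\cE$. It preserves the even Schwartz
functions.

We compare $2\hT_\osc$ with
\begin{equation}\label{K}
\hK:=\zeta\hA+\bar\zeta\hB,
\end{equation}
where $\hA$ is multiplication by $\exp(-\pi u^2)$ and $\hB:=\cF\hA\cF$. Both $\hA$ and
$\hB$ are positive contractions. The reason for the comparison is the pair of formulas
\begin{equation}\label{same}
\begin{aligned}
2\hT_\osc\,g_z&=\zeta g_{z+1}+\bar\zeta(1+z)^{-1/2}g_{z/(1+z)},\\
\hK\,h_z&=\zeta h_{z+1}+\bar\zeta(1+z)^{-1/2}h_{z/(1+z)} .
\end{aligned}
\end{equation}
Let $\cE_\pm:=\ker(\cF\mp1)$. The sum $\hA+\hB$ commutes with $\cF$, and we denote its
restrictions to $\cE_\pm$ by $\hQ_\pm$. The difference $\hA-\hB$ anticommutes with
$\cF$, and so restricts to an operator $\hX:\cE_+\to\cE_-$.

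\begin{lemma}\label{lem:Q}
$0\le\hQ_-\le1$.
\end{lemma}

\begin{proof}
\bul For real $f\in\cE_-$ and $z>0$ let $G_f(z):=\int fh_z$. From $\cF f=-f$ we get
$G_f(z)=-z^{-1/2}G_f(1/z)$. Hence, for $z\in(0,1]$,
\[
G_{\hQ_-f}(z)=G_f(z+1)+(1+z)^{-1/2}G_f\big(\tfrac z{1+z}\big)=(YG_f)(z),
\]
where $Y$ acts on functions on $[0,1]$ by
\[
(YG)(z):=(1+z)^{-1/2}\Big(G\big(\tfrac z{1+z}\big)-G\big(\tfrac1{1+z}\big)\Big).
\]
\bul The operator $Y$ preserves the cone of non-increasing functions with $G(1)=0$. On
this cone $\sup|YG|=(YG)(0)=G(0)=\sup|G|$. A $C^1$ function on $[0,1]$ that vanishes
at $1$ is a difference of two elements of the cone. So its iterates under $Y$ are
uniformly bounded.

\bul Take $f:=h_w-\cF h_w$ with $w\in(0,1]$. Then
$G_f(z)=(z+w)^{-1/2}-(1+zw)^{-1/2}$ is such a $C^1$ function. Therefore
$\langle\hQ_-^kf,f\rangle=2(Y^kG_f)(w)$ is bounded in $k$. Since $\hQ_-\ge0$, the
spectral measure of $f$ is supported in $[0,1]$. These $f$ span a dense subspace of
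$\cE_-$.
\end{proof}

\begin{prop}\label{prop:osc}
The spectrum of $\hK$ has a largest real point, which we call $2t_*$. We have
$0.78<t_*<1$, and $t_*\in\spec(\hT_\osc)$.
\end{prop}

\begin{proof}
\bul Write $\zeta=c-is$ with $c=\cos\frac\pi{12}$ and $s=\sin\frac\pi{12}$. With
respect to $\cE=\cE_+\oplus\cE_-$,
\[
\lambda-\hK=\begin{pmatrix}\lambda-c\hQ_+&is\hX^*\\ is\hX&\lambda-c\hQ_-\end{pmatrix}.
\]
For real $\lambda>c$ the lower right block is invertible, by Lemma~\ref{lem:Q}. So
$\lambda-\hK$ is invertible if and only if the Schur complement
\[
\hS(\lambda):=\lambda-c\hQ_++s^2\hX^*(\lambda-c\hQ_-)^{-1}\hX
\]
is. This operator is self-adjoint and norm continuous in $\lambda$, and
$\hS(\lambda)\ge\lambda-2c$.

\bul We test it on the unit vector $h:=2^{1/4}h_1\in\cE_+$. Here $\hA h_1=h_2$,
$\hB h_1=2^{-1/2}h_{1/2}$ and $\int h_zh_w=(z+w)^{-1/2}$. This gives
\[
c\,\langle\hQ_+h,h\rangle=c\sqrt{8/3}=1+1/\sqrt3>1.5773,\qquad
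\|\hX h\|^2=\sqrt2-\sqrt{8/5}<0.1494 .
\]
With $c<0.966$, $s^2<0.067$ and Lemma~\ref{lem:Q}, we obtain
\[
\langle\hS(1.56)h,h\rangle<1.56-1.5773+\frac{0.067\cdot0.1494}{0.594}<0 .
\]
Thus $\min\spec(\hS(\lambda))$ is negative at $\lambda=1.56$ and positive for
$\lambda>2c$. It vanishes somewhere in between, so $t_*$ exists and $0.78<t_*\le c$.

\bul The operator $\hA\cF\hA$ is Hilbert--Schmidt, so $\hA\hB$ is compact. Since
\[
\lambda(\lambda-\hK)=(\lambda-\zeta\hA)(\lambda-\bar\zeta\hB)-\hA\hB,
\]
the analytic Fredholm theorem shows that $(\lambda-\hK)^{-1}$ is meromorphic for
$|\lambda|>1$. It therefore has a pole at $2t_*$. By density of the Gaussians, there
are $z,w$ in the open first quadrant such that
\[
\lambda\ \longmapsto\ \int h_w\,(\lambda-\hK)^{-1}h_z
\]
has a pole at $2t_*$.

\bul The open first quadrant is invariant under $z\mapsto z+1$ and
$z\mapsto z/(1+z)$. For $z,w$ in it, $\int g_wg_z=e(1/8)\int h_wh_z$. So by
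\eqref{same} and the Neumann series,
\begin{equation}\label{res}
\int g_w\,(\lambda-2\hT_\osc)^{-1}g_z=e(1/8)\int h_w\,(\lambda-\hK)^{-1}h_z
\qquad(|\lambda|>2).
\end{equation}
The left side is holomorphic on $\{|\lambda|>\sqrt2\}\setminus\spec(2\hT_\osc)$. By
Lemma~\ref{lem:alg}.2 only points of $[-2,2]$ are removed here, so this set is
connected, and \eqref{res} holds on all of it. The set cannot contain the pole
$2t_*$. As $2t_*>\sqrt2$, we conclude that $t_*\in\spec(\hT_\osc)$.
\end{proof}

\subsection{Congruence Representations}\label{s:fin}

The $\Gamma$-orbits in $(\bZ/n\bZ)^2$ are isomorphic to the coset spaces
$\SL(2,\bZ/m\bZ)/\langle L\rangle$ with $m|n$. By Frobenius reciprocity:
\begin{quote}
$(*)$\quad The irreducible constituents of $\ell^2((\bZ/n\bZ)^2)$ are exactly the
irreducible congruence representations of level dividing $n$ that have a non-zero
$L$-fixed vector.
\end{quote}

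\subsubsection{Weil Representations of Prime Level}

Let $p\equiv1\pmod{12}$ be prime, and choose $a$ with $24a\equiv1\pmod p$. On the even
functions on $\bF_p$ define
\[
\hN_pf(x):=e(ax^2/p)f(x),\qquad
\cF_pf(x):=p^{-1/2}\sum_{y\in\bF_p}e(-2axy/p)f(y).
\]
The even Weil representation $\omega_p$ of $\SL(2,\bF_p)$ acts on this space, with
$L$ acting as $\hN_p$ and $J$ as a scalar multiple of $\cF_p$ (see \cite{Ge,NW}). It
is irreducible, and $-1$ acts by the Legendre symbol $(\frac{-1}p)=1$. By \eqref{rel},
$R$ acts as $\cF_p\hN_p^{-1}\cF_p$. The indicator function of $0$ is $L$-fixed, so by
$(*)$ all eigenvalues of $\hT$ in $\omega_p$ are eigenvalues of $\htt^+(p)$.

Set $\sigma_p:=1$ if $p\equiv1\pmod{24}$, and $\sigma_p:=-1$ if $p\equiv13\pmod{24}$.
Let $\chi$ be the character modulo $12$ with $\chi(\pm1)=1$ and $\chi(\pm5)=-1$. For an
even Schwartz function $\Phi$ put
\[
\Theta_p\Phi(x):=\sum_{y\in\bZ,\ y\equiv x\ ({\rm mod}\ p)}
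\chi(y)\,\Phi\big(y/\sqrt{12p}\big)\qquad(x\in\bF_p).
\]
This is an even function of $x$.

\begin{lemma}\label{lem:theta}
We have $\hN_p\Theta_p=\sigma_p\Theta_p\hL_\osc$ and $\cF_p\Theta_p=\Theta_p\cF$.
For fixed $\Phi$, and with counting measure on $\bF_p$,
\[
\lim_{p\to\infty}3\,(12p)^{-1/2}\,\|\Theta_p\Phi\|^2=\|\Phi\|^2 .
\]
\end{lemma}

\begin{proof}
\bul Since $24a+p^2\equiv1\pmod{24p}$, we have
\begin{equation}\label{recip}
\frac1{24p}\equiv\frac ap+\frac p{24},\qquad
\frac1{12p}\equiv\frac{2a}p+\frac1{12}\pmod1 .
\end{equation}
If $\chi(y)\ne0$, then $y^2\equiv1\pmod{24}$. Hence
\[
e(ay^2/p)=e(-p/24)\,e(y^2/24p)=\sigma_p\,\zeta\,e(y^2/24p),
\]
which is the first identity.

\bul Poisson summation modulo $12p$ gives
\begin{align*}
\cF_p\Theta_p\Phi(x)
&=p^{-1/2}\sum_{y\in\bZ}\chi(y)e(-2axy/p)\,\Phi\big(y/\sqrt{12p}\big)\\
&=\frac1{p\sqrt{12}}\sum_{m\in\bZ}(\cF\Phi)\big(m/\sqrt{12p}\big)
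\sum_{y\bmod12p}\chi(y)\,e\Big(\frac{my}{12p}-\frac{2axy}p\Big).
\end{align*}
By \eqref{recip} the inner sum is the product of
\[
\sum_{y\bmod p}e\big(2a(m-x)y/p\big)\qquad\text{and}\qquad
\sum_{y\bmod12}\chi(y)e(my/12)=\sqrt{12}\,\chi(m).
\]
The first factor is $p$ if $m\equiv x\pmod p$, and zero otherwise. This proves the
second identity.

\bul The terms with $|y|>p/2$ contribute $o(1)$ to $\|\Theta_p\Phi\|$, by rapid decay.
The other $y$ are distinct modulo $p$, and they contribute
$\sum_{|y|<p/2}\chi(y)^2|\Phi(y/\sqrt{12p})|^2$ to the squared norm. This is a Riemann
sum over a periodic set of integers of density $1/3$.
\end{proof}

\begin{prop}\label{prop:weil}
For all large primes $p\equiv1\pmod{12}$ there are real numbers $t_p$, with
$t_p\to t_*$ as $p\to\infty$, such that $\sigma_pt_p$ and $\sigma_p/(2t_p)$ are
eigenvalues of $\hT$ in $\omega_p$. They are new eigenvalues of $\htt^+(p)$.
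\end{prop}

\begin{proof}
\bul By Lemma~\ref{lem:theta}, $\omega_p(L)\Theta_p=\sigma_p\Theta_p\hL_\osc$ and
$\omega_p(R)\Theta_p=\sigma_p\Theta_p\hR_\osc$. So $\Theta_p$ intertwines $\omega_p$
with the representation of Section~\ref{s:osc}, twisted by $\sgn$ if $\sigma_p=-1$.
That twist changes the sign of $\hM=3(\hJ\hP+\hP\hJ-\hJ)$. Writing $\hM_p$ for this
operator in $\omega_p$, we get $\sigma_p\hM_p\Theta_p=\Theta_p\hM_\osc$.

\bul By Proposition~\ref{prop:osc}, the number $\mu_*:=\mu(t_*)\in(\sqrt8,3)$ is in the
spectrum of the self-adjoint operator $\hM_\osc$. Given $\delta>0$, choose an even
Schwartz function $\Phi$ with $\|\Phi\|=1$ and $\|(\hM_\osc-\mu_*)\Phi\|<\delta$. Then
\[
\frac{\|(\sigma_p\hM_p-\mu_*)\Theta_p\Phi\|}{\|\Theta_p\Phi\|}
=\frac{\|\Theta_p(\hM_\osc-\mu_*)\Phi\|}{\|\Theta_p\Phi\|}
\ \longrightarrow\ \|(\hM_\osc-\mu_*)\Phi\|<\delta .
\]
As $\hM_p$ is self-adjoint, the distance from $\mu_*$ to $\spec(\sigma_p\hM_p)$ tends
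to zero.

\bul For large $p$ the nearest eigenvalue therefore has the form $\mu(t_p)$, with
$1/\sqrt2<t_p<1$ and $t_p\to t_*$. By parts 2 and 3 of Lemma~\ref{lem:alg}, both
$\sigma_pt_p$ and $\sigma_p/(2t_p)$ are eigenvalues of $\hT$. They are new, because
$\htt(1)$ has only the eigenvalue $1$.
\end{proof}

The three involutions $U^jJU^{-j}$, $j=0,1,2$, generate a subgroup $C_2*C_2*C_2$ of
$\PSL(2,\bZ)$. Its Cayley graph is the three-regular tree, with spectral radius
$\sqrt8=2.828\ldots$.

\begin{cor}\label{cor:cayley}
For all large primes $p\equiv1\pmod{24}$, the Cayley graph of $\PSL(2,\bF_p)$ with
respect to these involutions has an adjacency eigenvalue in $(2.842,3)$. The
representations $\omega_p$ do not converge strongly, in the sense of \cite{Ma}, to the
regular representation of $\PSL(2,\bZ)$.
\end{cor}

\begin{proof}
For the vector $f$ of \eqref{f} in $\omega_p$ we have
$\sum_j\hU^j\hJ\hU^{-j}f=3\hP\hJ f=\mu(t_p)f$. Moreover
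$\mu(t_p)\to\mu(t_*)>\mu(0.78)>2.842$.
\end{proof}

\subsubsection{A Bound for All Levels}

\begin{prop}\label{prop:all}
Let $\rho$ be an even irreducible congruence representation, neither trivial nor equal
to $\sgn$. Then every real eigenvalue $t\ne\pm\eh$ of $\hT$ satisfies
$|\mu(t)|<2.94816$.
\end{prop}

\begin{proof}
\bul Twisting by $\sgn$ if necessary, we may assume $\eh<t<1$. With $f$ from \eqref{f},
let $u:=(f+\hJ f)/\|f+\hJ f\|$. Then
\[
\hJ u=u,\qquad\|\hP u\|^2=1-\vep,\qquad\text{where }\ \vep:=\tfrac16(3-\mu(t)).
\]
We have to show that $\vep>0.00864$. By \eqref{rel} the vectors $u,\hL u,\hR u$ are the
images of $u,\hU^2u,\hU u$ under $\hJ$. So they can be written as
\[
u=m+d_0,\qquad\hL u=m+d_L,\qquad\hR u=m+d_R,
\]
with $\|m\|^2=1-\vep$. The vectors $d_0,d_L,d_R$ are orthogonal to $m$, have squared
norm $\vep$, and add up to zero. Consequently
\begin{equation}\label{gram}
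\|d_L-d_0\|^2=3\vep,\qquad\Re\langle d_L-d_0,d_R\rangle=0 .
\end{equation}
The triple $u,\hL^{-1}u,\hR^{-1}u$ is the image of $u,\hR u,\hL u$ under $\hJ$, and so
has the same properties.

\bul We define a test function on $\cD:=\{x+iy\mid|x|\le\eh,\ x^2+y^2\ge1,\ y>0\}$. For
$x\in[0,\eh]$ let
\[
\kappa(y):=\begin{cases}1,&y\le\frac32,\\ \exp\big(-\frac18(y-\frac32)\big),&y\ge\frac32,\end{cases}
\qquad
\psi(x,y):=\begin{cases}x,&y\le1,\\ x(3-2y),&1\le y\le\frac32,\\0,&y\ge\frac32,\end{cases}
\]
and
\[
F(\pm x+iy):=\kappa(y)\Big(u+x(\hL^{\pm1}u-u)
+\tfrac13\psi(x,y)\,(2\hR^{\pm1}u-u-\hL^{\pm1}u)\Big).
\]
The two definitions agree for $x=0$. On the unit circle,
\[
F(\pm x+iy)=(1-2x)u+\tfrac{2x}3\,(u+\hL^{\pm1}u+\hR^{\pm1}u),
\]
so that $F(-1/z)=\hJ F(z)$ there. From $\hL\hR^{-1}u=\hR\hJ u=\hR u$ we get
$F(\eh+iy)=\hL F(-\eh+iy)$. Hence $F$ extends to a locally Lipschitz function on $\bH$
with $F(\gamma z)=\rho(\gamma)F(z)$.

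If $n$ is the level of $\rho$, then the components of $F$ lie in
$H^1(\Gamma(n)\backslash\bH)$. The mean of $F$ is a $\Gamma$-invariant vector, and thus
zero. Applying \eqref{KS} to each component, we find
\begin{equation}\label{EN}
\int_\cD\|\nabla F\|^2\,dx\,dy\ \ge\ 0.238\int_\cD\|F\|^2\,\frac{dx\,dy}{y^2}.
\end{equation}

\bul Both halves of $\cD$ contribute equally to these integrals. On the right half
\[
F=\kappa\,\big(m+(x-\eh)(d_L-d_0)+(\psi-\eh)d_R\big).
\]
For $y\le\frac32$, \eqref{gram} gives $\|\nabla F\|^2=\vep(3+|\nabla\psi|^2)$ and
$\|F\|^2\ge1-\vep$. For $y\ge\frac32$ we have $\|\partial_xF\|^2=3\vep\kappa^2$, and
the averages over $x$ of $\|F\|^2$ and $\|\partial_yF\|^2$ are
$(1-\frac\vep2)\kappa^2$ and $(1-\frac\vep2)(\kappa')^2$.

The part of $\cD$ below $y=1$ has Euclidean area
$a_0=1-\frac{\sqrt3}4-\frac\pi6<0.0434$. The integral of $|\nabla\psi|^2$ over both
halves is $a_0+\frac13$. Further, $\int_{3/2}^\infty\kappa^2=4$ and
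$\int_{3/2}^\infty(\kappa')^2=\frac1{16}$. So the left side of \eqref{EN} equals
\[
\vep\big(3(a_0+\eh)+a_0+\tfrac13\big)+12\vep+\tfrac1{16}\big(1-\tfrac\vep2\big)
\ \le\ 0.0625+13.98\,\vep .
\]

\bul The part of $\cD$ below $y=\frac32$ has hyperbolic area
$\frac\pi3-\frac23>0.3805$. The exponential integral $E_1$ satisfies
$E_1(x)\le-\gamma_{\rm Euler}-\log x+x-\frac{x^2}4+\frac{x^3}{18}$ for $0<x<1$, whence
$E_1(\frac38)<0.7464$. Therefore
\[
\int_{3/2}^\infty\frac{\kappa^2}{y^2}\,dy=\tfrac23-\tfrac14\exp(\tfrac38)E_1(\tfrac38)>0.3951 .
\]
So the integral on the right of \eqref{EN} is at least $0.7756-0.58\,\vep$. Altogether
\[
0.0625+13.98\,\vep\ \ge\ 0.238\,(0.7756-0.58\,\vep),
\]
which implies $\vep>0.00864$.
\end{proof}

\subsubsection{A Bound for Large Dimension}

Let $\tau:=\eh(5+\sqrt{17})$ and
\[
r_\theta:=\tfrac{\sqrt3}2\,(\tau/3)^\theta,\qquad\text{so that}\qquad
r_{7/64}=0.9066\ldots .
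\]

\begin{prop}\label{prop:large}
For every admissible $\theta$ there is a constant $c_\theta$ with the following
property. In an irreducible congruence representation $\rho$ of dimension $d\ge2$,
every eigenvalue $t$ of $\hT$ satisfies
\[
|t|\le(c_\theta k)^{1/(2k)}\,r_\theta,\qquad\text{where }\ k:=\lfloor\log_2d\rfloor .
\]
\end{prop}

\begin{proof}
Constants implied by $\ll$ depend only on $\theta$. Let $v$ be a unit eigenvector and
$\phi(\gamma):=\langle\rho(\gamma)v,v\rangle$. We write $|\gamma|$ for the sum of the
absolute values of the entries of $\gamma$.

\bul We first show that
\begin{equation}\label{count}
\sum_{|\gamma|\le X}|\phi(\gamma)|^2\ \ll\ X^2/d+X^{1+2\theta}\qquad(X\ge1).
\end{equation}
Consider the even congruence representation $\pi:=\rho\otimes\bar\rho$ and the vector
$w:=v\otimes\bar v$. Then $\langle\pi(\gamma)w,w\rangle=|\phi(\gamma)|^2$. By Schur's
lemma, the projection of $w$ to the invariant vectors has squared norm $1/d$.

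Fix a small disk $\cB$ in the interior of $\cD$. Let $F:=\pi(\gamma)w$ on $\gamma\cB$,
for $\gamma\in\Gamma$, and $F:=0$ elsewhere on $\bH$. Let $K_s$ be the operator that
integrates over hyperbolic balls of radius $s$. With hyperbolic measure throughout,
\[
\int_\cD\langle K_sF,F\rangle=\eh\sum_{\gamma\in\Gamma}|\phi(\gamma)|^2\,
{\rm vol}\{(z,z')\in\cB^2\mid{\rm dist}(z,\gamma z')\le s\}.
\]
We have ${\rm dist}(i,\gamma i)\le2\log|\gamma|$. So for $s=2\log X+s_0$, with a
suitable absolute constant $s_0$, the sum in \eqref{count} is
$\ll\int_\cD\langle K_sF,F\rangle$.

On $\Gamma(n)\backslash\bH$ the operator $K_s$ is a function of the Laplacian
\cite[Chapter 1]{Iw}. At the spectral value $\nu(1-\nu)$ this function equals
\[
k_s(\nu)=\int_{x^2+y^2+1\le2y\cosh s}y^\nu\,\frac{dx\,dy}{y^2}.
\]
In the domain of integration $y\le e^s$ and $x^2\le2ye^s$. Hence $k_s(1)\ll e^s$ and
$k_s(\eh+\theta)\ll e^{(1/2+\theta)s}$. On the real axis $k_s$ is convex and symmetric
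about $\eh$. Thus $|k_s(\nu)|\le k_s(\Re\nu)\le k_s(\eh+\theta)$ whenever
$|\Re\nu-\eh|\le\theta$. By \eqref{KS} this covers the spectrum on functions of mean
zero. The mean of $F$ has squared norm $\ll1/d$, and $\int_\cD\|F\|^2\ll1$. Therefore
\[
\int_\cD\langle K_sF,F\rangle\ll e^s/d+e^{(1/2+\theta)s},
\]
which proves \eqref{count}.

\bul Let $W_k$ be the set of the $2^k$ products of $k$ factors $L,R$. For
$\gamma\in W_k$ write $\gamma\bsm1\\1\esm=\bsm a\\b\esm$, so that
$|\gamma|=a+b\le2^{k+1}$. In the next generation $(a,b)$ is replaced by $(a+b,b)$ and
$(a,a+b)$. This multiplies $\sum(a+b)$ by $3$. It multiplies the column vector with
entries $\sum(a^2+b^2)$ and $\sum ab$ by $\bsm3&4\\1&2\esm$, whose larger eigenvalue is
$\tau$. Hence $\sum_{W_k}|\gamma|=2\cdot3^k$ and $\sum_{W_k}|\gamma|^2\ll\tau^k$. With
$\beta:=1+2\theta$, H\"older's inequality gives
\[
\sum_{\gamma\in W_k}|\gamma|^\beta\ \ll\ (3^{1-2\theta}\tau^{2\theta})^k=(2r_\theta)^{2k}.
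\]

\bul Since $2^k\le d$, a dyadic decomposition and \eqref{count} show that
\[
\sum_{|\gamma|\le2^{k+1}}|\phi(\gamma)|^2\,|\gamma|^{-\beta}\ll k .
\]
Finally $(2t)^k=\sum_{W_k}\phi(\gamma)$. The Cauchy--Schwarz inequality now yields
$|2t|^{2k}\ll k\,(2r_\theta)^{2k}$.
\end{proof}

\subsection{The Adelic Operator}\label{s:adelic}

We can now state and prove the main result, which sharpens
\cite[Theorem 2.20]{Kn2}. Recall that $2t_*$ is the largest real spectral value of the
operator \eqref{K}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item $\spec(\hT^\pm_{\bP_\infty})=\spec(\hT^\pm_\bP)$. This set contains
$\spec(\hT^\pm_{\Lambda\times\widehat\bZ^2})$, and
\[
\spec(\hT^+_{\Lambda\times\widehat\bZ^2})=C\cup\{-\eh,\eh\},\qquad
\spec(\hT^-_{\Lambda\times\widehat\bZ^2})=D .
\]
\item There is a set $E\subseteq\{t\in\bR\mid0.529<|t|<0.945\}$ with
\[
\spec(\hT^+_{\bP_\infty})=C\cup\{-\eh,\eh,1\}\cup E .
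\]
All points of $\spec(\hT_{\bP_\infty})\setminus\{1\}$ have modulus less than $0.945$.
\item Only finitely many points of $\spec(\hT_{\bP_\infty})$ have modulus greater than
$0.907$, and
\[
\limsup_{n\to\infty}r(n)\le r_{7/64}<0.907 .
\]
If Selberg's eigenvalue conjecture holds, then $\limsup_nr(n)\le\sqrt3/2$.
\item Each of the four numbers $\pm t_*$, $\pm1/(2t_*)$ belongs to $E$, and is a limit
of new eigenvalues of $\htt^+(p)$ along an infinite sequence of primes. In particular
\[
\limsup_{n\to\infty}r(n)\ge t_*>0.78>1/\sqrt2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\bul We have $\bZ^2=\{0\}\cup\bigcup_{m\in\bN}m\Lambda$. So $\cH_{\bP_\infty}$ is the
orthogonal sum of $\cH_\bP$ and of countably many copies of
$\ell^2(\Lambda)\otimes\cH_\bP$. Part 1 follows from \eqref{SLplus} and
Propositions~\ref{prop:disk} and~\ref{prop:real}.

\bul The union of the spaces $\ell^2((\bZ/n\bZ)^2)$ is dense in $\cH_\bP$. By $(*)$,
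$\cH^+_\bP$ is thus an orthogonal sum of even irreducible congruence representations
with a non-zero $L$-fixed vector, and all of these occur. The character $\sgn$ is not
among them. By Lemma~\ref{lem:alg}.4, $\spec(\hT^+_\bP)$ is the closure of the set of
their eigenvalues.

The non-real eigenvalues lie on $C$. By Proposition~\ref{prop:all}, the real ones other
than $1$ and $\pm\eh$ lie in the compact set $\{t\in\bR\mid|\mu(t)|\le2.94816\}$. Both
$\mu(0.529)$ and $\mu(0.945)$ exceed $2.9482$. Together with part 1 and
$\|\hT^-\|\le\sqrt3/2$, this proves part 2.

\bul An irreducible representation of prime power level $q$ has dimension at least
$3q/16$, by the classification in \cite{NW} (see also \cite[Section 2.4.3]{Kn2}). One of
level $n$ is a tensor product of such representations, over the prime powers exactly
dividing $n$. So the dimension tends to infinity with the level, and there are only
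finitely many irreducible congruence representations of each dimension.

By Proposition~\ref{prop:large} with $\theta=7/64$, only finitely many of them have an
eigenvalue of modulus greater than $0.907$. By $(*)$, a new eigenvalue of $\htt^+(n)$
belongs to a representation of level exactly $n$. Hence $\limsup_nr(n)\le r_\theta$ for
every admissible $\theta$. This proves part 3.

\bul Part 4 follows from Propositions~\ref{prop:osc} and~\ref{prop:weil}, since each of
the classes $1$ and $13$ modulo $24$ contains infinitely many primes.
\end{proof}

\begin{remark}[Rate of equidistribution]
Let $\Pi$ be the orthogonal projection onto the $\Gamma$-invariant functions. The proof
shows that $\hT_\bP$ has spectral radius less than $0.945$ on $\ker\Pi$. By Gelfand's
formula there is a constant $c_0$ with
\[
\|\htt(n)^k-\Pi\|\le c_0\cdot0.945^k\qquad(k,n\in\bN).
\]
By part 4 of the theorem, no such estimate holds with $0.78$ in place of $0.945$. This
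remains so if the constant may depend on $n$, and if $n$ is restricted to large
primes.\hfill$\Diamond$
\end{remark}

\begin{remark}[What remains open]
Together with Knauf's computation for $n=34$, the theorem places the non-trivial
spectral radius of $\hT_{\bP_\infty}$ between $0.819$ and $0.945$. We know neither its
exact value nor whether $\limsup_nr(n)=t_*$. Part 4 rules out the mechanism proposed in
\cite[Remark 2.18]{Kn2}, but we draw no conclusion from it about the Riemann
hypothesis.\hfill$\Diamond$
\end{remark}

\end{document}
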